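\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{noname}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovk}{\overline\kappa}
\newcommand{\chio}{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The sporadic embeddings of $\C^*$ in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed curves in $\C^2$ which are isomorphic to $\C^*$ and have no good asymptote. Up to automorphisms of $\C^2$ they form one discrete series and one further curve. This completes the classification of closed embeddings of $\C^*$ in $\C^2$.
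\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\begin{noname}\label{0.1}
Fix a closed curve $U\simeq\C^*$ in $\C^2=\PP^2\setminus L_\infty$. Its closure $\ov U$ has two branches $\lambda,\ti\lambda$ at infinity. Let $\ov S\to\PP^2$ be the minimal log resolution of $\ov U+L_\infty$. We write $E$ for the proper transform of $\ov U$, $D$ for the reduced total transform of $L_\infty$, and $K$ for $K_{\ov S}$. We define $\gamma$ and $\eps$ by
$$E^2=-\gamma,\qquad (K+D+E)^2=K\cdot(K+D+E)=2-\eps .$$
\end{noname}

\begin{definition}\label{0.2}
A \emph{good asymptote} of $U$ is a closed curve $L\simeq\C^1$ in $\C^2$ with $L\cdot U\le1$, the intersection being counted in $\C^2$. If there is none, $U$ is called \emph{sporadic}.
\end{definition}

Cassou-Nogu\`es, Koras and Russell \cite{CKR} classified the curves that have a good asymptote. For sporadic $U$, Koras and Russell \cite{KR} proved that an automorphism of $\C^2$ separates $\lambda$ from $\ti\lambda$, and they bounded $2\eps+\gamma$. Koras, Palka and Russell \cite{KPR} then found coordinates in which $2\le\gamma\le5$ and the first blowups of the resolution are strongly restricted, see \ref{1.4}. Borodzik and \.Zo\l\k{a}dek \cite{BZ} listed all embeddings satisfying a certain conjectural regularity condition. An unconditional classification was announced as a forthcoming article (see \cite[Remark 4.17]{PP}), but to our knowledge no proof has appeared. We prove the following.

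\begin{theorem}\label{0.3}
A closed curve $U\simeq\C^*$ in $\C^2$ is sporadic if and only if an automorphism of $\C^2$ maps it onto one of the curves
\begin{align*}
U_\ell:&\quad x=z^{2\ell}(z^2+\sqrt2\,z+1),& y&=z^{-2\ell-4}(z^2-\sqrt2\,z+1)\qquad(\ell\ge1),\\
U_*:&\quad x=z^4(z^2+z+\tfrac23),& y&=z^{-8}(z^2-z+\tfrac13),
\end{align*}
where $z\in\C^*$. These curves are pairwise inequivalent.
\end{theorem}

These are the smooth embeddings (s) and (t) of \cite{BZ}, where the series is attributed to Cassou-Nogu\`es. What is new is that there are no others. Together with \cite{CKR}, Theorem \ref{0.3} classifies all closed embeddings of $\C^*$ in $\C^2$. The proof also replaces the bounds of \cite{KR} and \cite{KPR} by exact values.

\begin{corollary}\label{0.4}
If $U$ is sporadic, then in suitable coordinates the branches are separated, $(K+D+E)^2=-1$ and $E^2\in\{-2,-3\}$. The value $-3$ occurs only for $U_*$.
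\end{corollary}

The main point is to exclude $\eps\le2$. In that case Riemann--Roch gives a non-zero logarithmic $1$-form with values in $K$. In Section 2 we use this form to bound $\gamma$ from below, and to show that the surface $Y$ of \cite[4.8]{KR} has non-negative Kodaira dimension. Few possibilities for the resolution remain, and Section 3 eliminates them. Section 4 treats $\eps\ge3$. The use of the logarithmic tangent sheaf in such problems goes back to Flenner and Zaidenberg \cite{FZ}, and the special role of $(-2)$-curves to Burns and Wahl \cite{BW}.

\section{Preliminaries}

We use the language of open surfaces as in \cite{Fu}, \cite{M}, and the log minimal model program (MMP) and abundance for surfaces.

\begin{noname}\label{1.1}
For a reduced divisor $R$, $\disc R$ is the determinant of minus its intersection matrix. The \emph{capacity} of an admissible twig $R$ with tip $R_1$ is $\disc(R-R_1)/\disc R$. Let $Q$ be an SNC-divisor. If we contract a part $R$ of $Q$ and replace $K+Q$ by its image, then $(K+Q)^2$ increases by
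\begin{itemize}
\item the capacity of $R$, if $R$ is an admissible twig of $Q$;
\item $4/j$, if $R$ is an isolated $(-j)$-curve of $Q$, $j\ge2$;
\item $2$, if $R$ is a chain of $(-2)$-curves and a connected component of $Q$.
\end{itemize}
\end{noname}

\begin{noname}\label{1.2}
For a surface with quotient singularities, $\chio$ is the Euler characteristic in which a point with local fundamental group $G$ counts as $1/|G|$. We need three known results. In (i) and (ii), $(Z,B)$ is a projective dlt surface pair with $B$ reduced, possibly zero.

(i) (BMY-inequality, \cite[Theorem 0.1]{L}.) If a multiple of $K_Z+B$ is effective, then $(K_Z+B)^2\le3\chio(Z\setminus B)$.

(ii) (Bogomolov--Sommese vanishing, \cite[Theorem 7.2]{GKKP}.) If $H$ is an ample Weil divisor, there is no non-zero map from $\OO_Z(H)$ to the reflexive hull of $\Omega^1_Z(\log B)$.

(iii) (\cite{KR2}.) Let $S'$ be a contractible normal affine surface with only quotient singularities. If a resolution of $S'$ has $\ovk=-\infty$, then so does the smooth locus of $S'$.
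\end{noname}

\begin{noname}\label{1.3}
We describe the resolution of a branch by its Hamburger--Noether (HN-) pairs $\binom{c_i}{p_i}$, with the conventions of \cite[\S2.3]{KPR}. Thus $c_i$ is the intersection number of the branch with the last curve produced so far (at first $L_\infty$), $p_i\le c_i$ is its multiplicity, and $c_{i+1}=\gcd(c_i,p_i)$. A pair with $p_i<c_i$ produces a chain. On one side of the last curve of this chain lies a twig of discriminant $c_i/c_{i+1}$ and capacity $1-p_i/c_i$. On the other side lies a chain, possibly empty, of discriminant $p_i/c_{i+1}$.
\end{noname}

Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.3, \S2.3, Proposition 3.2]{KPR}, \cite[Corollary 2.5]{KR}}]\label{1.4}
Let $U$ be sporadic. There are coordinates in which $\lambda$ and $\ti\lambda$ have different centers, $2\le\gamma\le5$, and the sequences of HN-pairs are
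$$\binom{c_1}{c_1},\binom{c_1}{p_1},\dots,\binom{c_h}{p_h}\qquad\text{and}\qquad
\underbrace{\binom{\ti c_1}{\ti c_1},\dots,\binom{\ti c_1}{\ti c_1}}_{k+1},\binom{\ti c_1}{\ti p_1},\dots,\binom{\ti c_{\ti h}}{\ti p_{\ti h}} .$$
Here $k,h,\ti h\ge1$, $p_1<c_1$, $p_h<c_h$, $\gcd(c_h,p_h)=1$, and likewise for $\ti\lambda$. We have
\begin{align*}
c_1+\gamma&=(k-1)\ti c_1+\sum p_i+\sum\ti p_i,\tag{a}\\
2c_1\ti c_1+\gamma&=k\ti c_1^{\,2}+\sum c_ip_i+\sum\ti c_i\ti p_i,\tag{b}\\
\gamma+\eps&=k+h+\ti h,\tag{c}\\
2\eps+\gamma&\le7+t,\tag{d}
\end{align*}
where $t\in\{0,1,2\}$ counts how many of $p_h,\ti p_{\ti h}$ equal $1$.
\end{theorem}

In the papers quoted, $\gamma$ and $\eps$ are computed after contracting the non-branching $(-1)$-curves of $D+E$. Here these contractions are subdivisional and do not touch $E$, so the values are the same.

\begin{noname}\label{1.5}
From now on $U$ is sporadic and the coordinates are as in \ref{1.4}. We put
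$$c=c_1,\quad p=p_1,\quad d=\ti c_1,\quad q=\ti p_1,\quad u=\gcd(c,p),\quad v=\gcd(d,q),\quad r=c_h,\quad s=\ti c_{\ti h}.$$
The pairs with index $i\ge2$ are the \emph{later} pairs. There are $m=h+\ti h-2$ of them. A later pair which is not the last pair of its branch is \emph{intermediate}. Both its entries are divisible by $r$ (on $\lambda$) or by $s$ (on $\ti\lambda$), and $r,s\ge2$. Let $P=\sum_{i\ge2}p_i$ and $W=\sum_{i\ge2}c_ip_i$, and define $\ti P,\ti W$ similarly. Finally put
$$a=d-p,\qquad b=c-d,\qquad n=a+b,\qquad f=c-kp-q,\qquad \sigma=P+\ti P,\qquad e=\sigma-\gamma .$$
\end{noname}

\begin{lemma}\label{1.6}
We have $a,b\ge2$, $f\ge0$ and
\begin{gather}
f=(k-1)a+e,\qquad n=(k-1)d+q+e,\tag{1}\\
de+ab+\gamma=W+\ti W,\tag{2}\\
k+m=\gamma+\eps-2,\tag{3}\\
\gamma\equiv rp_h+s\ti p_{\ti h}\pmod{\gcd(r,s)^2}.\tag{4}
\end{gather}
\end{lemma}

\begin{proof}
After an affine change of coordinates, $\lambda$ is tangent to $x=0$ and $\ti\lambda$ to $y=0$. Choose a coordinate $z$ on $U$ with $\lambda$ at $z=0$ and $\ti\lambda$ at $z=\infty$. The initial pairs say that
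$$\ord_0y=-c,\qquad\ord_0x=p,\qquad\ord_\infty x=-d,\qquad\ord_\infty g=q,$$
where $g=x^ky-\alpha_1x^{k-1}-\dots-\alpha_k$ for suitable $\alpha_i\in\C$. In particular $\ord_\infty y\ge d$. So $x$ has $a$ zeros on $U$ and $y$ has at most $b$. The axes are not good asymptotes, hence $a,b\ge2$. The Laurent polynomial $g$ must have a pole of order at least $q$ at $z=0$, and this pole can only come from $x^ky$. Hence $f\ge0$.

Formulas (1)--(3) are rearrangements of \ref{1.4}(a)--(c), and (4) follows from \ref{1.4}(b).
\end{proof}

The following consequences will be used without further comment:
$$u\mid n,\qquad u\mid q+f,\qquad u\le p\le d-2,\qquad v\le q,\qquad 2v\le d,\qquad ab\ge2n-4\ge n\ge4 .$$
If $k=1$, then $e=f\ge0$ and $n=q+e$, so $u,v\le n$.

\begin{noname}\label{1.7}
Let $T,\ti T$ be the last curves produced by $\binom cp$, $\binom dq$. Let $C,\ti C$ be the $(-1)$-curves produced by the last pairs, and let $Q_1,\ti Q_1$ be the twigs produced by these pairs. As in \cite[4.8]{KR} we write
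$$D=Q_1+C+Q_0+\ti C+\ti Q_1,\qquad Q=Q_0+Q_1+\ti Q_1+E,\qquad Y=\ov S\setminus Q .$$
The divisor $Q$ consists of four disjoint rational trees. The curve $C$ meets each of $Q_0,Q_1,E$ once, and $\ti C$ meets each of $Q_0,\ti Q_1,E$ once. We have $\disc Q_1=r$, $\disc\ti Q_1=s$ and
$$\#Q=\rho(\ov S)-1,\qquad\chi(Y)=-1,\qquad K\cdot(K+Q)=4-\eps,\qquad(K+Q)^2=-4-\eps .$$
If $Q_0$ contracts to a quotient singularity (possibly a smooth point), let $\delta$ be the order of its local fundamental group. Otherwise put $\delta=\infty$. In both cases $\delta\ge\disc Q_0$.
\end{noname}

\begin{lemma}\label{1.8}
Let $N$ and $\ti N$ be the connected components of $D-T-\ti C$ and of $D-\ti T-C$, respectively, that contain the proper transform of $L_\infty$. Put $\Delta=df+aq$. Then
$$\disc N=\frac{d\Delta-p\ti W}{us},\qquad\disc\ti N=\frac{c\Delta-(kd+q)W}{vr},\qquad\Delta=a(a-e)+W+\ti W-\gamma .$$
\end{lemma}

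\begin{proof}
The components of $D$ form a basis of $\operatorname{Pic}\ov S$, and $\disc D=-1$. Denote the dual basis by stars. The class $C^*$ has degree $c$ and the multiplicities of $\lambda$, and similarly for $\ti C^*$. Hence
$$(C^*)^2=-cp-W,\qquad(\ti C^*)^2=-kd^2-dq-\ti W,\qquad C^*\cdot\ti C^*=cd .$$
The same formulas hold for $uT^*$ in place of $C^*$ if $W$ is omitted. By Jacobi's formula for complementary minors,
$$u^2\disc(D-T-\ti C)=c^2d^2-cp(kd^2+dq+\ti W)=c(d\Delta-p\ti W).$$
Apart from $N$, the divisor $D-T-\ti C$ consists of the twig at $T$, the curves produced by the later pairs of $\lambda$, and $\ti Q_1$. Their discriminants are $c/u$, $1$ and $s$. This gives $\disc N$, and $\disc\ti N$ is found in the same way. The last formula follows from (1) and (2).
\end{proof}

\begin{lemma}\label{1.9}
If $\max(P,\ti P)\ge2$ and $(r,s)\ne(2,2)$, then $Q_0$ contracts neither to a cyclic quotient singularity nor to a smooth point.
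\end{lemma}

\begin{proof}
Otherwise successive contractions of non-branching $(-1)$-curves turn $Q_0$ into a chain. The only $(-1)$-curve in $Q_0$ is the transform of $L_\infty$, which lies between $T$ and $\ti T$. The curve $T$ is a branching component of $Q_0$ exactly when $P\ge2$, and similarly for $\ti T$. If both are branching, they remain so. Hence only one of them is, and its branch containing $L_\infty$ must be contracted completely. Thus either $\ti P\le1$ and $\disc N=1$, or $P\le1$ and $\disc\ti N=1$.

Note that $\Delta\ge a(q+f)\ge a\max(u,v)$. If $\ti P=0$, then $\disc N=\Delta/u\ge2$. If $\ti P=1$, then $\disc N=(d\Delta/v-p)/u\ge(2d-p)/u>1$. If $P=0$, then $\disc\ti N=\Delta/v\ge2$. If $P=1$, then $p\ge2$ and
$$v\disc\ti N=c\Delta/u-kd-q\ge ac-kd-q=k(ap-a-p)+(a-1)q+af\ge v .$$
Equality forces $a=p=2$, $f=0$ and $u=q=v$. Then $r=s=2$, which was excluded.
\end{proof}

\section{Basic inequalities}

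In this section we assume $\eps\le2$. Put $\V=\Omega^1_{\ov S}(\log Q)\otimes\OO(K)$.

\begin{lemma}\label{2.1}
The bundle $\V$ has a non-zero section $\omega$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the tangent sheaf of $\ov S$. A global vector field is tangent to all negative curves, in particular to the transforms of $L_\infty$, of the two axes and of $\ov U$. So it has the form $\alpha x\partial_x+\beta y\partial_y$, and it restricts to a multiple of $z\partial_z$ on $U$. Since $x$ is not a monomial in $z$, this multiple is zero, and then $\alpha=\beta=0$. Thus $H^0(\Theta)=0$.

The quotient $\Theta/\Theta(-\log Q)$ is the sum of the normal bundles of the components of $Q$. By Riemann--Roch $\chi(\Theta)=2K^2-10$, and $K^2=10-\rho(\ov S)$. Hence
$$\chi(\Theta(-\log Q))=2K^2-10+K\cdot Q+\#Q=K\cdot(K+Q)-1=3-\eps>0 .$$
So $H^2(\Theta(-\log Q))\ne0$, and Serre duality gives the claim.
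\end{proof}

\noindent\textbf{2.1.1.} Let $F$ be a general fiber of a $\PP^1$-ruling of a surface, and let $B$ be a reduced divisor with $F\cdot B\le1$. Then $(\Omega^1(\log B)\otimes\OO(K))|_F$ is an extension of $\OO(F\cdot B-4)$ by $\OO(-2)$. So $\Omega^1(\log B)\otimes\OO(K)$ has no non-zero section.

\begin{proposition}\label{2.2}
$\gamma\ge3+t$.
\end{proposition}

\begin{proof}
If $\omega$ vanished along $E$, it would be a section of $\Omega^1(\log D)\otimes\OO(K)$. This contradicts 2.1.1 for the ruling given by $x$. So $\omega|_E\ne0$. The curve $E$ is isolated in $Q$, so we have the residue sequence
$$0\to\Omega^1_E\to\Omega^1_{\ov S}(\log Q)|_E\to\OO_E\to0 .$$
Its extension class is, up to a non-zero factor, the Chern class of the normal bundle of $E$. Since $\gamma\ne0$, the middle term is $\OO(-1)^{\oplus2}$. As $K\cdot E=\gamma-2$, we get
$$\V|_E\simeq\OO(\gamma-3)^{\oplus2}.$$
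It remains to show that $\omega$ vanishes at $C\cap E$ if $p_h=1$. The argument for $\ti C$ is the same.

If $p_h=1$, then $Q_1$ is a chain of $(-2)$-curves $R_j$. So $K$ is trivial in an analytic neighborhood of $Q_1$, and there we may regard $\omega$ as a logarithmic $1$-form. Its residues along the $R_j$ are constants $\rho_j$. The class of $\sum\rho_jR_j$ in $H^1(\Omega^1)$ of the neighborhood is zero, so $(\sum\rho_jR_j)\cdot R_i=0$ for all $i$. Since $Q_1$ is negative definite, all $\rho_j$ vanish. Thus the form is holomorphic, and its pull-back to each $R_j\simeq\PP^1$ is zero. This means that $\omega$ vanishes along $Q_1$ as a section of $\V$.

The $(-1)$-curve $C$ meets $Q$ transversally in three points. So $\Omega^1_{\ov S}(\log Q)|_C$ is an extension of $\Omega^1_C(Q|_C)\simeq\OO(1)$ by the conormal bundle $\OO(1)$. As $K\cdot C=-1$, the bundle $\V|_C$ is trivial. Since $\omega$ vanishes at $C\cap Q_1$, it vanishes on all of $C$.
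\end{proof}

\begin{lemma}\label{2.3}
$\ovk(Y)\ge0$.
\end{lemma}

\begin{proof}
Let $\ov S\to Z_0$ be the contraction of $E+Q_1+\ti Q_1$, and let $B_0$ be the image of $Q_0$. Run the MMP
$$(Z_0,B_0)\to(Z_1,B_1)\to\dots\to(Z_\nu,B_\nu).$$
All these pairs are dlt. The section $\omega$ gives a non-zero map from $\OO(-K_{Z_\nu})$ to the reflexive hull of $\Omega^1(\log B_\nu)$. By 2.1.1 the last pair is not a Mori fiber space over a curve. If $\rho(Z_\nu)=1$ and $-(K_{Z_\nu}+B_\nu)$ is ample, then $-K_{Z_\nu}$ is ample, contrary to \ref{1.2}(ii). So $K_{Z_\nu}+B_\nu$ is nef. By abundance it has an effective multiple, and therefore so does $K+Q$.
\end{proof}

\begin{proposition}\label{2.4}
$\displaystyle\frac1\gamma+\frac1r+\frac1s+\frac1\delta\ge1$.
\end{proposition}

\begin{proof}
Suppose that $\delta<\infty$. Contracting $Q$ gives a surface $Z$ with $\rho(Z)=1$. By \ref{2.3} a multiple of $K_Z$ is effective, so $K_Z$ is nef. Now \ref{1.2}(i) gives $\chio(Z)\ge0$, which is the assertion.

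Suppose that $\delta=\infty$, and consider the MMP in the proof of \ref{2.3}. We have $\chio(Z_0\setminus B_0)=\frac1\gamma+\frac1r+\frac1s-1$, and $\chio(Z_\nu\setminus B_\nu)\ge0$ by \ref{1.2}(i). So it is enough to show that $\chio(Z_i\setminus B_i)$ does not increase with $i$.

\medskip\noindent\textbf{Claim.} \emph{There is no complete curve $L\subset Z_0\setminus B_0$ with $L^2<0$ and $K_{Z_0}\cdot L<0$.}

\medskip
We argue as in \cite[4.10]{KR}. Let $Z_0\to Z'$ be the contraction of such an $L$, and put $S'=Z'\setminus B_0$. The surface $S'$ has only quotient singularities. Since $\rho(Z')=\#Q_0$, the components of $B_0$ form a basis of $\operatorname{NS}(Z')\otimes\mathbb Q$. So the connected divisor $B_0$ is not negative semidefinite and meets every curve. Hence $S'$ is affine. Its resolution $\ov S\setminus Q_0$ contains $\C^2$, so it is simply connected and has $\ovk=-\infty$. Also $\chi(S')=(\#Q_0+2)-(\#Q_0+1)=1$. A simply connected affine surface with $\chi=1$ is contractible. By \ref{1.2}(iii) the smooth locus of $S'$ has $\ovk=-\infty$. But after removing at most one point it is an open subset of $Y$. This contradicts \ref{2.3} and proves the Claim.

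\medskip
We show by induction that $B_i\ne0$ and that $Z_i\setminus B_i$ is an open subset of $Z_0\setminus B_0$. Let $L$ be the curve contracted by $Z_i\to Z_{i+1}$.

Let $L\subset B_i$. If $B_{i+1}=0$, then all of $Q_0$ has been contracted. Since $\rho(Z_0)=\#Q_0+1$, nothing else has been contracted, and so $\delta<\infty$, a contradiction. Thus $B_{i+1}\ne0$. As $B_i$ is connected, $Z_i\setminus B_i$ is unchanged.

Let $L\not\subset B_i$. By the Claim $L$ meets $B_i$, so the step removes $L\setminus B_i$ from $Z_i\setminus B_i$. We have $(K_{Z_i}+B_i+L)\cdot L<0$. By adjunction, the normalization of $L$ is $\PP^1$ and the different on it has degree less than $2$. The different has coefficient at least $1$ over points of $B_i$ and over singular points of $L$, and at least $\frac12$ over singular points of $Z_i$. Hence $L\setminus B_i\simeq\C^1$, and it contains at most one singular point of $Z_i$. Its contribution to $\chio$ is therefore positive.
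\end{proof}

\begin{lemma}\label{2.5}
Assume $h,\ti h\ge2$ and put $I=2-\frac pc-\frac qd$. Then $I>\frac12$, and the following hold.
\begin{enumerate}
\item[(i)] If $t=2$, then $\eps\ge I+3+\frac1\gamma-\frac3r-\frac3s$.
\item[(ii)] If the last pairs are $\binom21$ and $\binom32$, in either order, then $\eps\ge I+\frac13+\frac1\gamma$.
\end{enumerate}
In both cases $\eps=2$.
\end{lemma}

\begin{proof}
Since $c\ge p+q$ and $p,q<d$, we have $1-\frac pc>\frac q{2d}$. So $I>1-\frac q{2d}>\frac12$.

Contract $E$, $Q_1$, $\ti Q_1$ and the twigs at $T$ and $\ti T$. In case (ii) contract also the $(-2)$-curve produced by $\binom32$, which is a tip of $Q_0$. Let $(Z,B)$ be the image of $(\ov S,Q)$. By \ref{2.3} and \ref{1.2}(i),
$$(K_Z+B)^2\le3\left(\tfrac1\gamma+\tfrac1r+\tfrac1s-1\right).$$
By \ref{1.1} the left side is $-4-\eps+\frac4\gamma+2+2+I$ in case (i), and $-4-\eps+\frac4\gamma+2+\frac43+I+\frac12$ in case (ii). This gives the two inequalities.

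In case (i), $\gamma=5$ by \ref{2.2}, so $(r,s)\ne(2,2)$ by (4). Hence $\eps>\frac12+3+\frac15-\frac52>1$. In case (ii), $\eps>\frac12+\frac13+\frac15>1$.
\end{proof}

\section{Classification I: The case $\eps\le2$ does not occur}

We keep the assumption $\eps\le2$ and derive a contradiction.

\begin{lemma}\label{3.1}
$\sigma\ge2$.
\end{lemma}

\begin{proof}
Suppose that $\sigma=0$. Then $r=c$, $s=d\ge3$, $e=-\gamma$ and $Q_0=N$. By \ref{2.2}, $\gamma\ge3$. By \ref{1.8}, $\delta\ge\Delta=a^2+(a-1)\gamma\ge7$. By (2), $ab=\gamma(d-1)\ge\gamma a$, so $b\ge3$ and $c\ge6$. This contradicts \ref{2.4}, because $\frac13+\frac16+\frac13+\frac17<1$.

Suppose that $\sigma=1$. There is a single later pair $\binom w1$, and $\gamma\ge4$ by \ref{2.2}. Since $e=1-\gamma<0$, we have $k\ge2$. By \ref{1.8}, $\Delta=w+(a-1)(a+\gamma)\ge w+6$.

If the pair belongs to $\ti\lambda$, then $w=v$, $Q_0=N$ and $\delta\ge d\Delta/v-p>6d/v\ge12$. Also $r=c\ge2v+2\ge6$. This contradicts \ref{2.4}, because $\frac14+\frac16+\frac12+\frac1{12}=1$.

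If the pair belongs to $\lambda$, then $w=u=r$, $s=d$ and $Q_0=\ti N$. By (1), $kd+q=c+a+\gamma-1$. Since $c>2p$, we have $c/u\ge3$. Hence
$$\delta\ge c\Delta/u-kd-q\ge(a+\gamma)(c/u-1)+1\ge13 .$$
By \ref{2.4}, $\frac1u+\frac1d>\frac23$. So $u=p=2$ and $d\in\{4,5\}$. If $d=4$, then $b$ is even, but (2) gives $2b=3\gamma-2\in\{10,13\}$. If $d=5$, then (2) gives $3b=4\gamma-3\in\{13,17\}$. Both are impossible.
\end{proof}

\begin{lemma}\label{3.2}
$\max(P,\ti P)\ge2$.
\end{lemma}

\begin{proof}
Otherwise the later pairs are $\binom u1$ and $\binom v1$. Then $\gamma=5$ and $\eps=2$ by \ref{2.2} and \ref{2.5}. So $k=3$, $e=-3$ and $f=2a-3$. Equation (2) becomes
$$(2a-3)p+a(q+a-6)+5=u+v .$$
Since $u+v\le p+q$, we get $(2a-4)p+(a-1)(q+a-5)\le0$. As $q\ge v\ge2$, this gives $a=2$, $v=q\le3$ and $u=p+q-3$. Now $u\ge2$ divides $p$, so $q=3$ and $u=p$. Further, $p$ divides $q+f=4$, and $3$ divides $d=p+2$. Thus $(c,p,d,q)=(16,4,6,3)$ and $I=\frac54$. By \ref{2.5}(i), $\eps\ge\frac54+3+\frac15-\frac34-1>2$, a contradiction.
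\end{proof}

\begin{lemma}\label{3.3}
$\frac1\gamma+\frac1r+\frac1s\ge1$.
\end{lemma}

\begin{proof}
Suppose that the sum is less than $1$. By \ref{2.2} we have $3\le\gamma\le5$, and $r,s\ge3$ if $\gamma=3$. So the sum is at most $\frac{19}{20}$, and $\delta\le20$ by \ref{2.4}. By \ref{1.9} and \ref{3.2}, $Q_0$ contracts to a non-cyclic quotient singularity, so $\delta\ge8$. A non-cyclic quotient singularity whose group has order less than $24$ is Du Val, see \cite{Br}.

Let $Z$ be obtained by contracting $Q$. As in \ref{2.4}, $K_Z$ is nef. Write its pull-back as $K+Q'$ with $Q'$ supported on $Q$. The coefficients of $Q'$ are non-positive on $Q_0$. The coefficient of $E$ is $1-\frac2\gamma$. The coefficient of the end component $R$ of $Q_1$ meeting $C$ is $1-\frac{1+\disc(Q_1-R)}r\le1-\frac2r$. Hence
$$0\le(K+Q')\cdot C\le1-\tfrac2\gamma-\tfrac2r .$$
The same holds with $s$ in place of $r$. So $\frac1\gamma+\frac1r+\frac1s\le1-\frac1\gamma\le\frac45$. Since $\delta\ge8$, this contradicts \ref{2.4}.
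\end{proof}

\begin{lemma}\label{3.4}
We have $h,\ti h\ge2$, and one of the following holds, with the last pairs in either order.
\begin{enumerate}
\item[(A)] The last pairs are $\binom21$ and $\binom32$, $\gamma=4$ and $k+m=4$.
\item[(B)] The last pairs are $\binom21$ and $\binom31$, $\gamma=5$, $k+m=5$ and $m\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply \ref{3.3} and \ref{2.2}. If $\gamma=3$, then $t=0$, so both last pairs are $\binom32$. If $\gamma=4$, then $t\le1$, so $\{r,s\}$ is $\{2,3\}$ or $\{2,4\}$. If $\gamma=5$, then $\{r,s\}=\{2,3\}$ or $r=s=2$. For $\gamma=4,5$ the second option contradicts (4). In all cases $r,s\le3$. Since $c\ge5$, we get $h\ge2$. Then $p\ge2$ and $d\ge4$, so $\ti h\ge2$.

If $\gamma=3$, then (3) gives $k=1$ and $m=2$. So $e=1$, and (2) reads $d+ab=9$. But $d\ge2v=6$ and $ab\ge4$. Hence $\{r,s\}=\{2,3\}$, and $\eps=2$ by \ref{2.5}. If $t=1$, then $\gamma=4$ by \ref{1.4}(d). If $t=2$, then $\gamma=5$ by \ref{2.2}, and $m\ge3$ by \ref{3.2}. The value of $k+m$ comes from (3).
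\end{proof}

Note that now $r$ divides $p$ and $n$, and $s$ divides $q$ and $d$.

\begin{lemma}\label{3.5}
Case {\rm(A)} is impossible.
\end{lemma}

\begin{proof}
Suppose that $k=m=2$. Then $e=-1$, and (2) becomes $(a-1)p+a(q-2)=4$. If $(r,s)=(3,2)$, this forces $a=2$ and $p=3$, so $d=5$. If $(r,s)=(2,3)$, it forces $a=p=2$, so $d=4$. In both cases $s\nmid d$, a contradiction.

Suppose that $k=1$ and $m=3$. Let $\binom w\pi$ be the intermediate pair, so $w\in\{u,v\}$. Then $e=\pi-1\ge1$, and $w$ is even if $e=1$. Equation (2) becomes
$$(d-w)e+ab=w+4.\leqno(*)$$
The left side is at least $2e+2n-4$, and $w\le n$. So $n+2e\le8$. Since $r\mid n$ and $s\mid q=n-e$, we get $n=4$, $e=1$ and $s=q=3$. Then $w$ is even, so $w=u\in\{2,4\}$. Now $(*)$ gives $d=2w$, which is not divisible by $s$.
\end{proof}

\begin{lemma}\label{3.6}
Case {\rm(B)} is impossible.
\end{lemma}

\begin{proof}
\emph{Suppose that $k=2$ and $m=3$.} Let $\binom w\pi$ be the intermediate pair. Then $e=\pi-3\ge-1$ and $f=a+e$. Equation (2) becomes
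$$(d-w)e+a(p+q+e)=3w .$$

Let $e\ge0$. If the pair belongs to $\ti\lambda$, then $w=v$ and $ap+aq\ge d+2q\ge4w$, which is too large. If it belongs to $\lambda$, then $w=u$, $ap\ge2u$ and $a(q+e)\ge a+q+e=q+f\ge u$. So equality holds throughout, which gives $e=0$, $a=q=2$ and $u=4$. But then the pair is $\binom43$, which is not intermediate.

Let $e=-1$. Then $\pi=2$, so the pair belongs to the branch ending with $\binom21$. The equation reads $(a-1)p+a(q-2)=2w$. If the branch is $\lambda$, then $s=3$ and $w=u\le p$. This forces $a=2$ and $p=u=2q-4$. Since $u$ divides $q+f=q+1$, we get $q=3$ and $d=4$. If the branch is $\ti\lambda$, then $r=3$, $s=2$ and $w\le q$. So $(a-1)p+(a-2)q\le2a$, which forces $a=2$, $p=3$ and $d=5$. In both cases $s\nmid d$, a contradiction.

\medskip
\emph{Suppose that $k=1$ and $m=4$.} Let $\binom w\pi$ and $\binom{w'}{\pi'}$ be the intermediate pairs, with $w\ge w'$. If they belong to the same branch, we take them in their natural order. Then $e=\pi+\pi'-3\ge1$, and (2) becomes
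$$(d-w)e+(w-w')\pi'+ab=3w.\leqno(**)$$
If $e=1$, then $\pi=\pi'=2$. So both pairs belong to the branch ending with $\binom21$, $w$ is even and $w'=2$. Then $(**)$ is the equation $(*)$ of \ref{3.5}, and the same argument excludes it. So $e\ge2$.

If $\binom w\pi$ belongs to $\ti\lambda$, then $(d-w)e\ge2w$ and $ab\ge n>w$, contrary to $(**)$. So it belongs to $\lambda$, and $w=u$. The left side of $(**)$ is at least $4+(2n-4)$, and $u\mid n$. Hence $u=n$. If $p\ge2n$, then $(d-w)e>2n$, again contrary to $(**)$. So $p=n$ and $d=n+a$. We can now rewrite $(**)$ as
$$(a-2)(e-2)+(a-2)(b-2)+(n-w')(\pi'-2)+2(a+e-w')=8-n.\leqno({*}{*}{*})$$
If the second pair belongs to $\lambda$, then $w'\le\pi\le e+1$. If it belongs to $\ti\lambda$, then $w'=v$ divides $q$ and $d-q=a+e$. So all four terms on the left are non-negative, and $n\le8$. Recall that $r\mid n$, $s\mid q=n-e$ and $s\mid n+a$.

Let $(r,s)=(2,3)$. Then $n=q+e\ge5$, so $n\in\{6,8\}$. If $n=8$, then $a=b=4$. If $n=6$, then $a=b=e=q=3$ and $w'\le4$. In both cases the left side of $({*}{*}{*})$ is too large.

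Let $(r,s)=(3,2)$. Then $n=6$ and $a,b,e\in\{2,4\}$. The second pair belongs to $\ti\lambda$, since otherwise $3\mid e$. So $w'$ and $\pi'$ are even, and the left side of $({*}{*}{*})$ is divisible by $4$. But the right side is $2$.
\end{proof}

Lemmas \ref{3.4}--\ref{3.6} prove the following.

\begin{proposition}\label{3.7}
In the coordinates of \ref{1.4} we have $\eps\ge3$.
\end{proposition}

\section{Classification II: The case $\eps=3$}

By \ref{3.7}, \ref{1.4}(d) and (3) we have $\eps=3$, and
$$\text{either}\quad\gamma=2,\ k+m=3,\qquad\text{or}\quad\gamma=3,\ t=2,\ k+m=4 .$$

\begin{lemma}\label{4.1}
If $k\ge2$, then $\gamma=k=2$ and $(c,p,d,q)=(6,2,4,1)$.
\end{lemma}

\begin{proof}
The upper entry of a later pair is at most $d-2$, so $W+\ti W\le\sigma(d-2)$. Inserting this and $ab\ge2n-4$ into (2), and using (1), we get
$$(\gamma+2-2k)d\ge2q+4\sigma-\gamma-4 .$$
Since $d\ge3$ and $\sigma\ge m$, this excludes $(\gamma,k)=(2,3),(3,3),(3,4)$. So $k=2$.

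Let $\gamma=2$. Then $m=1$ and the inequality must be an equality, with $q=\sigma=1$. So $v=1$ and $u=W=d-2$. Hence $a=2$, $p=u$ and $f=1$. Since $u\mid q+f$, we get $p=2$, $d=4$ and $c=6$.

Let $\gamma=3$. Then $m=2$, and (2) reads $de+a(p+q+e)+3=W+\ti W$. If $h=\ti h=2$, then $e=-1$ and $q\ge2$. The left side is then $(a-1)p+a(q-2)+3>p+q$, while the right side is $u+v\le p+q$. So the later pairs $\binom w\pi$, $\binom{w'}1$ belong to one branch, with $w'\le\pi$ and $e=\pi-2\ge0$. The right side is now at most $(w+1)(e+2)\le de+2w+2$. This is less than the left side, because $w\le\max(p,q)$.
\end{proof}

\begin{lemma}\label{4.2}
If $k=1$, then one of the following holds.
\begin{enumerate}
\item[(i)] $\gamma=2$ and $(c,p,d,q)=(2\ell+4,2\ell,2\ell+2,4)$ with $\ell\ge2$.
\item[(ii)] $\gamma=3$, $(c,p,d,q)=(8,4,6,3)$ and $p_2=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=\max(u,v)$, so $M\le n$ and $M\le d-2$. From (2) we get
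$$(d-M)e+ab+\gamma\le\gamma M,\leqno(\dagger)$$
with equality only if all later pairs have upper entry $M$.

Let $\gamma=2$, so $m=2$. Suppose that $e\ge1$. The left side of $(\dagger)$ is at least $2n$, so equality holds, $e=1$ and $M=n$. As $v\le q<n$, both later pairs belong to $\lambda$. Then $p_2\ge c_3=n\ge4$, whereas $\sigma=3$. Hence $e=0$ and $\sigma=2$, so the later pairs are $\binom u1$ and $\binom v1$. By (2), $u+v=ab+2\ge2n-2$. Both $u$ and $v$ divide $n=q$, and by (4) they are not both equal to $n$. So $2n-2\le\frac32n$. Thus $n=4$, $a=b=2$ and $\{u,v\}=\{2,4\}$. In particular $p$ is even. Since $d>q$, we obtain (i).

Let $\gamma=3$, so $m=3$ and $t=2$. If $\ti h=1$, then $q=1$ and $e=n-1$, and the left side of $(\dagger)$ is at least $4n-3>3n$. If $h=1$, then $\sigma\ge5$, $e\ge2$ and $M=v$, and the left side is at least $2v+n+3>3v$. So $h,\ti h\ge2$, and there is exactly one intermediate pair $\binom w\pi$. We have $e=\pi-1\ge1$, and (2) becomes
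$$(d-w)e+ab+3=w+r+s .$$
If the pair belongs to $\ti\lambda$, then $w=v$ and $s\le\pi$. The right side is then at most $v+n+e+1$, while the left side is at least $ve+n+3\ge v+n+2e+1$. So the pair belongs to $\lambda$. Then $w=u\le n$, $r\le e+1$ and $s=v\le n-e$, so the right side is at most $2n+1$. The left side is at least $2e+2n-1$. Hence $e=1$, $u=n$, $v=n-1$ and $d=n+2$. Since $v\mid d$, we get $n=4$, which gives (ii).
\end{proof}

\begin{noname}\label{4.3}
\emph{Proof of Theorem \ref{0.3} and Corollary \ref{0.4}.} Let $U$ be sporadic, and take $x,y,z$ as in the proof of \ref{1.6}. In all cases of \ref{4.1} and \ref{4.2} we have $a=b=2$, and $p$ is even. After rescaling $x$ and $y$,
$$x=z^pA(z),\qquad y=z^{-p-4}\ti A(z),$$
where $A,\ti A$ are monic quadratic polynomials with non-zero constant terms. So $xy=z^{-4}A\ti A$.

Let $\gamma=2$. Then $xy-1$ vanishes at $z=\infty$ to order at least $4$. Indeed, the order is at least $d$ in \ref{4.1}, and it equals $q$ in \ref{4.2}(i). After rescaling $z,x,y$ we may assume that $A\ti A=z^4+1$. The roots of $A$ are not opposite, since otherwise $x$ and $y$ would be functions of $z^2$. So their ratio is $\pm\sqrt{-1}$. Multiplying $z$ by a fourth root of unity and rescaling $x,y$ again, we get $A=z^2+\sqrt2\,z+1$. Thus $U=U_\ell$ with $2\ell=p$.

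Let $\gamma=3$. Then $p=4$, and $xy-1$ vanishes at $z=\infty$ to order exactly $3$. So $A=z^2+\mu z+\beta$ and $\ti A=z^2-\mu z+\ti\beta$, with $\beta+\ti\beta=\mu^2$ and $\mu\ne0$. We rescale so that $\mu=1$. The functions $x$ and $x^2y-\beta^2\ti\beta$ are local coordinates at the center of $\lambda$ on $T$. Since $p_2=2$, the polynomial $x^2y=A^2\ti A$ has no linear term in $z$. This means $\beta=2\ti\beta$. Thus $U=U_*$.

Conversely, let $U$ be one of the curves $U_\ell$, $U_*$. They are closed embeddings of $\C^*$ by \cite[Main Theorem (s), (t)]{BZ}. Let $c,d\ge4$ be the pole orders of $y$ and $x$, and let $L\simeq\C^1$ be a closed curve with equation $\phi=0$. If $L$ is a coordinate axis, then $L\cdot U=2$. If $L$ is any other line parallel to an axis, then $L\cdot U\in\{c,d\}$. Otherwise $x$ and $y$ are both finite maps on $L$. So, up to constant factors, $\phi$ is monic in $x$ of some degree $i\ge1$ and monic in $y$ of some degree $j\ge1$. Then $\phi|_U$ has poles of orders $jc$ at $z=0$ and $id$ at $z=\infty$, and $L\cdot U=jc+id$. Hence $U$ is sporadic, and the axes are the only curves $L\simeq\C^1$ with $L\cdot U=2$.

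An automorphism mapping one curve of the list onto another therefore preserves the union of the axes. So it only rescales, and possibly interchanges, $x$ and $y$. Hence $\{c,d\}$ is an invariant. It distinguishes all the curves except $U_2$ and $U_*$. Finally, $xy$ omits the value $1$ on $U_2$, whereas on $U_*$ the function $xy=1-\frac13z^{-3}+\frac29z^{-4}$ takes every value. \qed
\end{noname}

\end{document}
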